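\documentclass{article}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Examples}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Ti}{T^{\mathrm{indep}}}

\newenvironment{proof}{\noindent{\bf Proof}: }{\hfill $\Box$\par\medskip}

\begin{document}
\title{Orbits of dense independent subsets and the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\MM,\HH)$ be the monster model of the theory of $H$-structures of a geometric theory $T$. E.~Casanovas and L.~J.~Corredor proved that if $T$ has $SU$-rank one, then some expansion $(\MM,\HH')$ is elementarily equivalent to $(\MM,\HH)$ without being isomorphic to it. We give a short proof, in which $\HH'$ is obtained by deleting from $\HH$ all but countably many points of a type-definable set. It has no case distinction and uses neither forking nor imaginaries. It applies to every geometric theory without the strict order property.
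\end{abstract}

\section{Orbits and elementary classes}

Throughout, $T$ is a complete theory with infinite models in a language $L$, and $|T|=|L|+\aleph_0$. Its monster model $\MM$ may be taken to be a proper class, or a saturated model of strongly inaccessible cardinality above $|T|$. \emph{Definable} means definable by an $L$-formula with parameters, and $\acl$ is always computed in $L$.

\begin{defi}\rm The \emph{orbit} and the \emph{elementary class} of $\DD\subseteq\MM$ are
$$o(\DD)=\{\DD'\subseteq\MM\mid(\MM,\DD')\cong(\MM,\DD)\},\qquad e(\DD)=\{\DD'\subseteq\MM\mid(\MM,\DD')\equiv(\MM,\DD)\}.$$
\end{defi}

These classes were studied in~\cite{Zambella} by D.~Zambella, who asked when they coincide. E.~Casanovas and L.~J.~Corredor took up the question in~\cite{CC}. Their main result, Theorem~3.1 of that article, says that $e(\HH)\neq o(\HH)$ whenever $T$ has $SU$-rank one and $(\MM,\HH)$ is the monster model of the theory of $H$-structures of $T$.

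Their proof has two cases. If all non-algebraic $1$-types over $\acl^{\mathrm{eq}}(\emptyset)$ are stationary, they find a small member of $e(\HH)$. Otherwise they fix a type over the algebraic closure of an independent indiscernible sequence and construct, by recursion over all ordinals, a new monster model with a predicate in which that type is omitted. The recursion maintains five conditions. It depends on the Independence Theorem for strong types, which they obtain from elimination of hyperimaginaries in supersimple theories.

We keep the given model and shrink $\HH$. Apart from density, the axioms of $H$-structures pass to subsets of the predicate, so all we need is a dense subset of $\HH$ giving a non-saturated expansion. Such a subset can be written down from any sequence of infinite definable sets which decreases modulo finite sets and cannot be prolonged. The hypothesis on $T$ serves only to bound the length of the sequence.

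Two ideas are taken from~\cite{CC}. One is to refute isomorphism by means of a type omitted in the predicate. The other is to modify $\HH$ and then check the first-order axioms; this is done in Proposition~4.1 there, for a superset of $\HH$ in an o-minimal theory. For strongly minimal $T$ our construction gives a countable independent set, as does the first case of their proof (see also Section~2 of T.~Zou's article~\cite{Zou} for vector spaces).

\section{The theory of $H$-structures}

From now on $T$ is \emph{geometric}: $\acl$ satisfies exchange and $\exists^\infty$ is eliminated. Expansions by a dense independent set go back to A.~Dolich, C.~Miller and C.~Steinhorn~\cite{DMS} for o-minimal theories. A.~Berenstein and E.~Vassiliev showed in~\cite{BV} that they exist for all geometric theories and axiomatized their common theory. This section recalls that background, on which both the statement of the theorem and its proof in~\cite{CC} rest. For completeness we include a version of their back-and-forth argument.

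\begin{defi}\rm Let $M\models T$ and let $H^M\subseteq M$ be algebraically independent. We call $(M,H^M)$ an \emph{$H$-structure} if every non-algebraic $L$-type in one variable over a finite $B\subseteq M$ is realized both in $H^M$ and in $M\smallsetminus\acl(BH^M)$.
\end{defi}

\begin{defi}\label{axioms}\rm The models of the $L\cup\{H\}$-theory $\Ti$ are the structures $(M,H^M)$ with $M\models T$ that satisfy the following first-order schemes.
\begin{enumerate}
\item $H^M$ is algebraically independent.
\item $H^M$ is \emph{dense}, that is, it meets every infinite definable subset of $M$.
\item Let $X\subseteq M$ be infinite and definable, let $k<\omega$, and let $\psi(x,\overline{y})\in L(M)$ satisfy $|\psi(M,\overline{b})|<k$ for all $\overline{b}$. Then there is $a\in X$ such that $M\models\neg\psi(a,\overline{h})$ for all tuples $\overline{h}$ from $H^M$.
\end{enumerate}
\end{defi}

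\begin{prop}[Berenstein and Vassiliev]\label{complete} Every $H$-structure satisfies $\Ti$, and any two models of $\Ti$ are elementarily equivalent. Thus $\Ti$ is the complete theory of the $H$-structures of $T$.
\end{prop}
\begin{proof} The first claim holds because an infinite set definable over a finite set $B$ belongs to a non-algebraic type over $B$. Conversely, an $\omega$-saturated model of $\Ti$ is an $H$-structure, since axioms 2 and 3 make the required types finitely satisfiable. Indeed, the condition $x\notin\acl(BH)$ is expressed by the formulas $(\forall\overline{y}\in H)\neg\psi(x,\overline{y})$ with $\psi\in L(B)$ as in axiom 3, and these $\psi$ are closed under disjunction. It therefore suffices to find a back-and-forth system between any two $H$-structures $(M,H^M)$ and $(N,H^N)$.

Consider the finite partial $L$-elementary maps $f$ from $M$ to $N$ for which there are sets $I,J$ such that
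\begin{itemize}
\item $I\cup J\subseteq\dom(f)\subseteq\acl(IJ)$,
\item $I\subseteq H^M$ and $f(I)\subseteq H^N$,
\item $J$ is independent over $H^M$ and $f(J)$ is independent over $H^N$.
\end{itemize}
The conditions are symmetric and the empty map satisfies them. As $H^M\cup J$ is independent, $H^M\cap\acl(\dom(f))=I$. The analogous equality holds in $N$, so $f$ preserves $H$ and its complement.

To add $a\in M$ to the domain, let $q$ be the image of $\tp(a/\dom(f))$ under $f$. If $a\in\acl(\dom(f))$, send $a$ to any realization of $q$. If $a\in H^M\smallsetminus I$, then $q$ is non-algebraic; send $a$ to a realization in $H^N$ and add $a$ to $I$. If $a\notin\acl(JH^M)$, then $q$ is again non-algebraic; send $a$ to a realization outside $\acl(f(J)H^N)$ and add $a$ to $J$. Any other $a$ is algebraic over $J$ and finitely many elements of $H^M$, so it is reached by finitely many steps of the second kind and one of the first.
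\end{proof}

\begin{cor}\label{subset} If $(\MM,\HH)\models\Ti$ and $\HH'\subseteq\HH$ is dense, then $\HH'\in e(\HH)$.
\end{cor}
\begin{proof} Axioms 1 and 3 remain true when the predicate shrinks, so $(\MM,\HH')\models\Ti$. Apply Proposition~\ref{complete}.
\end{proof}

\section{Theories without the strict order property}

Following S.~Shelah~\cite{Shelah}, $T$ has the \emph{strict order property} if some formula defines a strict partial order with an infinite chain on some $\MM^n$. For $X,Y\subseteq\MM$ write
$$Y\subset^* X\quad\mbox{if}\quad Y\smallsetminus X\mbox{ is finite and }X\smallsetminus Y\mbox{ is infinite.}$$
This is proper inclusion modulo finite sets, and so it is a strict partial order.

\begin{lemma}\label{chains} If $T$ does not have the strict order property, then every $\subset^*$-chain of definable subsets of $\MM$ has at most $|T|$ members.
\end{lemma}
\begin{proof} In a larger chain, infinitely many members are defined by instances of a single formula $\varphi(x,\overline{y})\in L$. Then the relation $\varphi(\MM,\overline{b})\subset^*\varphi(\MM,\overline{c})$ between $\overline{b}$ and $\overline{c}$ is a strict partial order with an infinite chain. It is definable because $T$ eliminates $\exists^\infty$.
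\end{proof}

\begin{theorem}\label{main} Let $T$ be a geometric theory without the strict order property, and let $(\MM,\HH)$ be the monster model of $\Ti$. There is some $\HH'\subseteq\HH$ such that $(\MM,\HH')$ is elementarily equivalent to $(\MM,\HH)$ and is not $|T|^+$-saturated. In particular, $e(\HH)\neq o(\HH)$.
\end{theorem}
\begin{proof} Starting with $X_0=\MM$, choose recursively, for as long as possible, infinite definable sets $X_\beta\subseteq\MM$ such that $X_\beta\subset^*X_\alpha$ for all $\alpha<\beta$. By Lemma~\ref{chains} the process stops. We get a sequence $(X_\alpha\mid\alpha<\delta)$, with $\delta<|T|^+$, that cannot be prolonged. Put $Z=\bigcap_{\alpha<\delta}X_\alpha$.

The intersection of finitely many $X_\alpha$ is infinite, being cofinite in the one with largest index. By density it meets $\HH$, even after finitely many points are removed. Since $(\MM,\HH)$ is saturated, it follows that $\HH\cap Z$ is infinite. Choose a countably infinite $A\subseteq\HH\cap Z$ and let
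$$\HH'=(\HH\smallsetminus Z)\cup A.$$

We claim that $\HH'$ is dense. Suppose that an infinite definable set $Y$ misses $\HH'$, and let $\alpha<\delta$. As $Y\cap\HH\subseteq Z\subseteq X_\alpha$, the definable set $Y\smallsetminus X_\alpha$ misses $\HH$, so it is finite. On the other hand $X_\alpha\smallsetminus Y$ contains $A$, so it is infinite. Thus $Y\subset^*X_\alpha$ for all $\alpha<\delta$, and $Y$ prolongs the sequence, a contradiction. By Corollary~\ref{subset}, $\HH'\in e(\HH)$.

Finally, since $\HH'\cap Z=A$, the set of formulas
$$\{H(x)\}\cup\{x\in X_\alpha\mid\alpha<\delta\}\cup\{x\neq a\mid a\in A\}$$
is finitely satisfiable but not realized in $(\MM,\HH')$. It has at most $|T|$ parameters. Hence $(\MM,\HH')$ is not $|T|^+$-saturated, and $\HH'\notin o(\HH)$.
\end{proof}

\begin{cor}[Casanovas and Corredor] If $T$ has $SU$-rank one and $(\MM,\HH)$ is the monster model of its theory of $H$-structures, then $e(\HH)\neq o(\HH)$.
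\end{cor}
\begin{proof} Such a theory is geometric and simple, and a simple theory does not have the strict order property, so Theorem~\ref{main} applies.

We recall the standard reason for the last fact. If a definable strict partial order $<$ has an infinite chain, then by compactness it has an increasing chain $(\overline{c}_r\mid r\in\mathbb{Q})$. Every rational interval contains infinitely many pairwise disjoint subintervals, and iterating this gives a tree of intervals $(r,s)$. The corresponding formulas $\overline{c}_r<\overline{x}<\overline{c}_s$ are consistent along each branch and pairwise inconsistent on the immediate successors of each node. This is the tree property, so $T$ is not simple.
\end{proof}

Here is what the construction gives in the examples that motivate the two cases in~\cite{CC}.

\begin{ex}\rm
\begin{enumerate}
\item If $T$ is strongly minimal, the sequence consists of $X_0=\MM$ alone, and $\HH'=A$ is countable.
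\item If $T$ is the theory of the random graph, fix distinct vertices $(b_i\mid i<\omega)$ and let $X_n$ be the set of common neighbours of the $b_i$ with $i<n$. An infinite set defined over a finite set $B$ contains infinitely many non-neighbours of any $b_i\notin B$, so $(X_n\mid n<\omega)$ cannot be prolonged. We obtain $\HH'$ by deleting from $\HH$ all but $\aleph_0$ of the vertices adjacent to every $b_i$.
\end{enumerate}
\end{ex}

The hypothesis on the strict order property cannot be dropped from Theorem~\ref{main}, since $e(\HH)=o(\HH)$ for dense linear orders without endpoints (Proposition~4.3 of~\cite{CC}). The converse of the theorem fails, since $e(\HH)\neq o(\HH)$ for the ordered additive group of the reals (Corollary~4.2 of~\cite{CC}). Our argument does not settle the conjecture made in Section~5 of~\cite{CC} for lovely pairs of $SU$-rank one theories, because deleting points from an elementary submodel need not leave a submodel.

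\end{document}
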